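\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\1}{{\bf 1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\allowdisplaybreaks

\begin{document}

\title{Optimal rate of strong approximation for L\'evy-driven SDEs with H\"older continuous drift coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well the solution of the stochastic differential equation (SDE)
\begin{align*}
X_t=x_0+\int_0^t b(s,X_s)\dd s+L_t,\quad t\in[0,1],
\end{align*}
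can be approximated from $n$ evaluations of $b$ and $L$. The noise $L$ is of stable type with index $\alpha\in(0,2)$ in dimension $d\ge2$, and may be truncated. The drift is bounded, $\eta$-H\"older in time and $\beta$-H\"older in space with $\beta>1-\alpha/2$. The known orders of convergence for this problem do not exceed one. We construct an adaptive scheme whose $L^p$-error has order
\begin{align*}
\min\Big\{\frac12+\eta,\ \frac12+\beta,\ \frac12+\frac\beta\alpha,\ 1+\frac{\alpha+d}{\alpha p}\Big\},
\end{align*}
and we prove that no algorithm, adaptive or randomized, has a higher order. If only evaluations of $L$ are counted, the optimal order is the minimum of the last two terms, which tends to infinity as $\alpha\to0$. Without adaptivity the order is at most one.
\end{abstract}

\section{Introduction}

Let $L$ be a $d$-dimensional L\'evy process of stable type with index $\alpha\in(0,2)$, and consider the SDE
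\begin{align}\label{SDE}
X_t=x_0+\int_0^t b(s,X_s)\dd s+L_t,\quad x_0\in\real^d,\ t\in[0,1].
\end{align}
The drift $b$ is bounded, $\beta$-H\"older continuous in space and $\eta$-H\"older continuous in time. For $\beta>1-\alpha/2$ this equation has a unique strong solution \cite{Priola,CSZ,CZZ}. We say that a numerical method has order $\gamma$ in $L^p$ if it achieves an $L^p$-error $O(n^{-\gamma})$ with $O(n)$ evaluations of $b$ and $L$ on average. Our aim is to find the largest possible order.

Most earlier work concerns the Euler--Maruyama scheme. Menoukeu Pamen and Taguchi \cite{MPT} analysed its strong error through the Kolmogorov equation. For truncated stable noise with $\alpha\in(1,2)$, $\beta>2-\alpha$ and $\eta\ge1/2$, they obtained the order $\min\{\beta/2,1/p\}$. The order and the range of parameters were improved in \cite{MX,KS,LiZhao}. Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} then proved that, for time-independent drift, $\alpha\ge2/3$ and $\beta>1-\alpha/2$, the scheme has every order below
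\begin{align}\label{BDGrate}
\min\Big\{\frac12+\frac\beta\alpha,\ 1\Big\},
\end{align}
whatever the value of $p$. For time-dependent drift and $\alpha\in(1,2)$, a randomized Euler scheme has every order below the minimum of \eqref{BDGrate} and $1/2+\eta$ \cite{BWWZ}. None of these orders exceeds one. As far as we know, no matching lower bound for general methods has been published.

More is known for the Wiener process. The Euler--Maruyama scheme has every order below $(1+\beta)/2$ \cite{BDG21}; see \cite{MT} for unbounded drifts. Ellinger, M\"uller-Gronbach and Yaroslavtseva \cite{EMY} used a Weierstrass-type drift to show that evaluations at fixed times cannot give more than $(1+\beta)/2$. For discontinuous drifts, adaptivity is known to help \cite{Yar}. For jump noise, time grids that contain the large jump times have long been in use \cite{Rub,KT}. These methods assume a regular drift and require the jumps as input.

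In this paper we find the optimal order for \eqref{SDE} for all $d\ge2$, $\alpha\in(0,2)$, $\beta\in(1-\alpha/2,1)$, $\eta\in(0,1]$ and $p\ge1$. It equals
\begin{align}\label{gamma}
\gamma_p:=\min\Big\{\frac12+\eta,\ \frac12+\beta,\ \frac12+\frac\beta\alpha,\ 1+\frac{\alpha+d}{\alpha p}\Big\}.
\end{align}
The upper bound is attained by an explicit scheme, with no loss in the exponent and no logarithmic factor (Theorem \ref{main_1}). The lower bound holds for all adaptive randomized algorithms (Theorem \ref{main_3}). We have $\gamma_p>1$ as soon as $\eta>1/2$ and $\beta>\alpha/2$. The second condition is automatic when $\alpha\le1$.

We also solve the problem in which $b$ is known completely and only evaluations of $L$ are counted (Theorem \ref{main_2}). The optimal order is then
\begin{align}\label{gammastar}
\gamma_p^*:=\min\Big\{\frac12+\frac\beta\alpha,\ 1+\frac{\alpha+d}{\alpha p}\Big\},
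\end{align}
whereas non-adaptive methods cannot exceed \eqref{BDGrate}. The dependence on $p$ in \cite{MPT} was removed in \cite{BDG}. Our results show that above order one a dependence on $p$ is unavoidable. It is caused by pairs of large jumps that nearly cancel between two observation times.

Our scheme bisects a time step as long as the increment of $L$ over it is too large. It then evaluates the drift at one random time in each of the resulting intervals, along an Euler predictor. Random nodes with a predictor are used by Kruse and Wu \cite{KW} for regular drifts, and adaptive bisection of L\'evy paths is used in \cite{FT} for killed processes. Since our grid looks into the future of the noise, the scheme is not an adapted process. We compare it with an adapted process that receives a small centred kick at the end of each step. As in \cite{MPT}, the error is then estimated through the Kolmogorov equation. For small $\alpha$ the solution of that equation is too rough to absorb the kicks, so we use an approximate solution, smoothed at a scale tied to the target error.

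The lower bounds combine Bakhvalov's sign-flipping argument \cite{Bak} with the following observation. Exchanging the two halves of a time interval in which the algorithm has not evaluated $L$ changes neither the law of $L$ nor the run of the algorithm. This is related to the coupling of noise in \cite{MGY,EMY}, and it applies directly to adaptive methods.

Section \ref{sec:prelim} contains the assumptions, estimates for the noise and for the Kolmogorov equation, and the main theorems. The theorems are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Throughout the paper we fix
\begin{align*}
d\ge2,\quad \alpha\in(0,2),\quad \beta\in(1-\alpha/2,1),\quad \eta\in(0,1],\quad K\ge2,\quad \Lambda\ge1.
\end{align*}
\begin{itemize}
\item $\cB$ is the set of functions $b:[0,1]\times\real^d\to\real^d$ such that $|b|\le K$ and
\begin{align*}
|b(t,x)-b(s,y)|\le K\big(|x-y|^\beta+|t-s|^\eta\big).
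\end{align*}
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. For a function of $(t,x)$, $\|\cdot\|_\infty$ is the supremum norm and $[\,\cdot\,]_\theta$ is the $\theta$-H\"older seminorm in $x$, uniformly in $t$. Matrices carry the operator norm.
\item For an interval $J=[a,a']$ we write $|J|=a'-a$, $L(J)=L_{a'}-L_a$ and $O_J=\sup_{s\in J}|L_s-L_a|$.
\item $e_1,\dots,e_d$ is the standard basis, and $x^i$ is the $i$-th coordinate of $x$.
\item $C$ and $c$ are positive constants that may change from line to line. They depend only on the parameters above and on the moment exponent under consideration.
\end{itemize}

\subsection{L\'evy processes: assumptions and basic properties}

We assume that $\e[e^{i\langle\zeta,L_t\rangle}]=e^{-t\psi(\zeta)}$, where $\psi(\zeta)=\int(1-\cos\langle\zeta,z\rangle)\nu(\dd z)$ and
\begin{align*}
\nu(\dd z)=\frac{k(z)}{|z|^{d+\alpha}}\dd z,\qquad k(z)=k(-z),\qquad \Lambda^{-1}\1_{\{|z|\le1\}}\le k(z)\le\Lambda .
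\end{align*}
This covers the truncated stable process of \cite{MPT}, as well as the isotropic, symmetric tempered and relativistic stable processes. Note that $\psi(\zeta)\ge c|\zeta|^\alpha$ for $|\zeta|\ge1$. We write $\widetilde N$ for the compensated jump measure, $P_t$ for the semigroup, and
\begin{align*}
\cL f(x)=\frac12\int\big(f(x+z)+f(x-z)-2f(x)\big)\nu(\dd z)
\end{align*}
for the generator. For $b\in\cB$, equation \eqref{SDE} has a unique strong solution from every starting point and starting time \cite{CZZ}.

\begin{Lem}\label{lem:noise}
Let $t\in(0,1]$ and $O_t=O_{[0,t]}$.
\begin{itemize}
\item[(i)] $\p(O_t>x)\le Ctx^{-\alpha}$ for $x>0$. Hence $\e[O_t^q]\le Ct^{q/\alpha}$ for $0<q<\alpha$.
\item[(ii)] $L_t$ has a density bounded by $Ct^{-d/\alpha}$. If $f$ is bounded and $\beta$-H\"older, then $P_tf$ has bounded derivatives of all orders, and $\|\nabla P_tf\|_\infty\le Ct^{(\beta-1)/\alpha}[f]_\beta$.
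\item[(iii)] If $\rho\ge t^{1/\alpha}$ and $x\ge2\rho$, then $\p(O_t>x,\ |L_t|\le\rho)\le Ct^2\rho^dx^{-d-2\alpha}$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) A jump larger than $x$ occurs in $[0,t]$ with probability at most $Ctx^{-\alpha}$. The other jumps form a martingale with second moment at most $Ctx^{2-\alpha}$, and Doob's inequality applies. This uses only the symmetry of $k$ and its upper bound.

(ii) The measure $\nu$ dominates $\Lambda^{-1}\1_{\{|z|\le t^{1/\alpha}\}}|z|^{-d-\alpha}\dd z$. So $L_t$ has the law of $t^{1/\alpha}\xi+\xi'$ with independent summands, where $\xi$ has characteristic exponent $\Lambda^{-1}\int_{|z|\le1}(1-\cos\langle\zeta,z\rangle)|z|^{-d-\alpha}\dd z$. This exponent is smooth, its derivatives grow at most polynomially, and it exceeds $c|\zeta|^\alpha$ at infinity. Hence $\xi$ has a Schwartz density $q$. The claims follow by scaling, using $\int\nabla q=0$ and $\int|z|^\beta|\nabla q(z)|\dd z<\infty$.

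(iii) Apply the strong Markov property at the first time at which $|L|>x$. By (i), it suffices to show that
\begin{align}\label{return}
\p(|z+L_s|\le\rho)\le Ct\rho^d|z|^{-d-\alpha},\qquad s\le t,\ |z|\ge2\rho .
\end{align}
Let $L'$ be an independent symmetric L\'evy process with L\'evy measure $\Lambda|z|^{-d-\alpha}\dd z-\nu$. Then $S=L+L'$ is isotropic stable, so the density of $S_s$ at $y$ is at most $Cs|y|^{-d-\alpha}$ \cite{BG}. By (i) for $L'$, there is a constant $C_0\ge1$ with $\p(|L'_s|\le C_0\rho)\ge1/2$. Thus
\begin{align*}
\p(|z+L_s|\le\rho)\le2\p(|z+S_s|\le2C_0\rho),
\end{align*}
which gives \eqref{return} for $|z|\ge4C_0\rho$. For $2\rho\le|z|<4C_0\rho$, the left side of \eqref{return} is at most $\p(|L_s|\ge\rho)\le Ct\rho^{-\alpha}$, which is sufficient.
\end{proof}

\subsection{Approximate solutions to the Kolmogorov equation}

Since $\beta>1-\alpha/2$, we can fix an exponent $\theta$ with
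\begin{align}\label{theta}
1-\beta<\frac\alpha2<\theta<\min\{1,\alpha+\beta-1\}.
\end{align}
The first step of the next proof is the Littlewood--Paley argument of \cite{CZZ,LingZhao}. We include it for completeness.

\begin{Lem}\label{lem:kolmo}
There is a constant $\lambda\ge1$ with the following property. For every $b\in\cB$ and $\varepsilon\in(0,1]$ there is a bounded function $U:[0,1]\times\real^d\to\real^d$, of class $C^1$ in $t$ and smooth in $x$ with bounded derivatives, such that
\begin{gather}
\|\nabla U\|_\infty+[\nabla U]_\theta\le\frac12,\qquad \|D^2U\|_\infty\le\frac C\varepsilon,\label{U1}\\
\big\|\partial_tU+\cL U+b\cdot\nabla U-\lambda U+b\big\|_\infty\le C\varepsilon.\label{U2}
\end{gather}
\end{Lem}

\begin{proof}
Let $\ell=\varepsilon^{1/\beta}$, let $\varrho_\ell$ be a standard mollifier supported in $\{|z|\le\ell\}$, and put $b^\ell=\varrho_\ell*b$ (convolution in space). The SDE with drift $b^\ell$ has additive noise, so the spatial derivatives of its flow are bounded by deterministic constants. The Feynman--Kac formula therefore gives a bounded classical solution of
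\begin{align*}
\partial_tu+\cL u+b^\ell\cdot\nabla u-\lambda u=-b^\ell,\qquad u(1,\cdot)=0,
\end{align*}
with bounded spatial derivatives of all orders.

\emph{Step 1: a bound independent of $\ell$.} Let $(\phi_j)_{j\ge0}$ be Littlewood--Paley kernels and $u_j=\phi_j*u$. Then
\begin{align*}
\partial_tu_j+\cL u_j+b^\ell\cdot\nabla u_j-\lambda u_j=-F_j,
\end{align*}
where
\begin{align*}
F_j(t,x)=\phi_j*b^\ell(t,x)+\int\phi_j(z)\big(b^\ell(t,x-z)-b^\ell(t,x)\big)\cdot\nabla u(t,x-z)\dd z .
\end{align*}
Clearly $\|F_j\|_\infty\le C2^{-j\beta}(1+\|\nabla u\|_\infty)$.

Let $\chi$ be a smooth even probability density supported in the unit ball, and put $\chi_j(z)=(2^j/R)^d\chi(2^jz/R)$. For $j\ge1$ we have $u_j=\widetilde\phi_j*u_j$, where $\widetilde\phi_j=2^{jd}\widetilde\phi(2^j\cdot)$ and $\widetilde\phi$ is a Schwartz function with integral zero. Since $\int|\chi_j*\widetilde\phi_j|\le C/R$, we can fix $R\ge2$ such that $\|\chi_j*u_j\|_\infty\le\frac12\|u_j\|_\infty$ for all $j\ge1$.

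Put $c_j=(\Lambda\|\chi\|_\infty)^{-1}(2^j/R)^\alpha$ if $2^j\ge R$, and $c_j=0$ otherwise. Then $\nu-c_j\chi_j\dd z$ is a symmetric L\'evy measure. If $\cL'$ is its generator, then
\begin{align*}
\partial_tu_j+\cL'u_j+b^\ell\cdot\nabla u_j-(\lambda+c_j)u_j=-F_j-c_j\chi_j*u_j .
\end{align*}
The Feynman--Kac formula for $\cL'+b^\ell\cdot\nabla$ gives $(\lambda+c_j/2)\|u_j\|_\infty\le\|F_j\|_\infty$. By Bernstein's inequality,
\begin{align*}
\|\nabla u\|_\infty+[\nabla u]_\theta\le C(1+\|\nabla u\|_\infty)\sum_{j\ge0}\frac{2^{j(1+\theta-\beta)}}{\lambda+2^{j\alpha}} .
\end{align*}
By \eqref{theta} the sum is finite and tends to zero as $\lambda\to\infty$. We fix $\lambda$ so large that the left side is at most $1/2$.

\emph{Step 2: smoothing.} Put $U=\varrho_\ell*u$. The first bound in \eqref{U1} is inherited from $u$. The second holds because $\|D^2U\|_\infty\le C\ell^{\theta-1}\le C\ell^{-\beta}$, by \eqref{theta}. The function in \eqref{U2} equals
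\begin{align*}
\int\varrho_\ell(z)\big(b(t,x)-b^\ell(t,x-z)\big)\cdot\big(I+\nabla u(t,x-z)\big)\dd z,
\end{align*}
and this is at most $C\ell^\beta=C\varepsilon$ in absolute value.
\end{proof}

\subsection{Main theorems}

Let $n\in\mathbb N$, $h=1/n$, $t_k=kh$ and $I_k=[t_k,t_{k+1}]$.

\begin{Def}[The scheme]\label{def:scheme}
Starting from $J=I_k$, cut $J$ into its two halves whenever
\begin{align}\label{rule}
|J|\,|L(J)|^\beta>h^{1+\beta/\alpha},
\end{align}
and apply the same rule to each half. Let $\cP_k$ be the resulting partition of $I_k$. For each $J\in\cP_k$ draw $\tau_J$ uniformly from $J$, using fresh independent randomness. Put $X^{(n)}_0=x_0$ and, for $t\in I_k$,
\begin{align*}
Z^k_t&=X^{(n)}_{t_k}+(t-t_k)\,b(t_k,X^{(n)}_{t_k})+L_t-L_{t_k},\\
X^{(n)}_t&=X^{(n)}_{t_k}+\sum_{J\in\cP_k}\big|J\cap[t_k,t]\big|\;b(\tau_J,Z^k_{\tau_J})+L_t-L_{t_k}.
\end{align*}
\end{Def}

Step $k$ uses $2\#\cP_k$ values of $L$ and $1+\#\cP_k$ values of $b$. These values determine $X^{(n)}$ at the partition points, and they determine the piecewise linear function $X^{(n)}-L$ everywhere. The jump times of $L$ are not needed.

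\begin{Thm}\label{main_1}
Let $b\in\cB$ and $p\ge1$. The expected number of evaluations of $b$ and $L$ used by the scheme is at most $Cn$, and
\begin{align*}
\e\Big[\sup_{0\le t\le1}\big|X_t-X^{(n)}_t\big|^p\Big]^{1/p}\le Cn^{-\gamma_p},
\end{align*}
where $\gamma_p$ is given by \eqref{gamma}.
\end{Thm}

To state the lower bounds we specify the competing methods.

\begin{Def}
An \emph{algorithm} receives a random seed independent of $L$ and asks questions one after another. A question is either the value of $L$ at a time in $[0,1]$ or the value of $b$ at a point. The next question, the decision to stop and the output $\Phi\in\real^d$ are measurable functions of the seed and of the previous answers. The \emph{cost} is the expected number of questions.

A \emph{noise algorithm for $b$} may depend on $b$ in any way and asks only for values of $L$. It is \emph{non-adaptive} if the set of times at which it asks is a function of the seed alone.
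\end{Def}

\begin{Thm}\label{main_2}
Let $p\ge1$, and let $\gamma_p^*$ be given by \eqref{gammastar}.
\begin{itemize}
\item[(i)] For every $b\in\cB$ and $n\in\mathbb N$ there is a noise algorithm of cost at most $n$ with $\|X_1-\Phi\|_p\le Cn^{-\gamma^*_p}$.
\item[(ii)] There is a time-independent drift $b_*\in\cB$, the same for all $n$ and $p$, such that every noise algorithm for $b_*$ of cost at most $n$ satisfies $\|X_1-\Phi\|_p\ge cn^{-\gamma_p^*}$.
\item[(iii)] If the algorithm in (ii) is non-adaptive, then also $\|X_1-\Phi\|_1\ge c/n$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{main_3}
Let $p\ge1$ and $n\in\mathbb N$. Every algorithm whose cost is at most $n$ for all $b\in\cB$ satisfies
\begin{align*}
\sup_{b\in\cB}\|X_1-\Phi\|_p\ge cn^{-\gamma_p}.
\end{align*}
If $\eta\ge\min\{\beta,\beta/\alpha\}$, the supremum may be restricted to time-independent drifts. In particular, the scheme of Definition \ref{def:scheme} is optimal up to a constant factor.
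\end{Thm}

\begin{Rem}
Take $d=2$, $\beta=0.9$, $\eta=1$ and $p=2$. For the Cauchy process the optimal order is $1.4$. For $\alpha=1/2$ it is again $1.4$, and it rises to $2.3$ if only values of the noise are counted. In both cases no non-adaptive method exceeds order $1$.
\end{Rem}

\begin{Rem}
Theorem \ref{main_2} also shows in what sense the rate \eqref{BDGrate} of \cite{BDG} is optimal. It cannot be improved by any non-adaptive method. It cannot be improved by any method if $\beta\le\alpha/2$. Finally, it equals $\inf_p\gamma_p^*$, so it is the best order that can hold for all $p$ simultaneously.
\end{Rem}

\section{Proof of main theorems}\label{sec:proof}

We use Rosenthal's inequality \cite{Ros} in the following form. If $V_1,\dots,V_N$ are nonnegative and i.i.d., and $q\ge1$, then
\begin{align}\label{ros}
\Big\|\sum_{i=1}^NV_i\Big\|_q\le C\big(N\,\e[V_1]+N^{1/q}\|V_1\|_q\big).
\end{align}
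The local errors of both methods are controlled by the i.i.d.\ variables
\begin{align*}
\Theta_k:=\sum_{J\in\cP_k}|J|\,(O_J\wedge1)^\beta .
\end{align*}

\begin{Lem}\label{lem:theta}
We have $\e[\#\cP_k]\le C$. For $q\ge1$ with $q\beta\ne2\alpha+d$,
\begin{align*}
\|\Theta_k\|_q\le C\big(h^{1+\beta/\alpha}+h^{1+(2\alpha+d)/(\alpha q)}\big).
\end{align*}
In particular $\|\Theta_k\|_2\le Ch^{1+\beta/\alpha}$, since $2\beta<2\alpha+d$.
\end{Lem}

\begin{proof}
There are $2^j$ dyadic subintervals of $I_k$ of length $l_j=h2^{-j}$. For such an interval, \eqref{rule} reads $|L(J)|>\rho_j:=h^{1/\alpha}2^{j/\beta}$. By Lemma \ref{lem:noise} (i), the expected number of cuts is at most
\begin{align*}
C\sum_{j\ge0}2^jl_j\rho_j^{-\alpha}=C\sum_{j\ge0}2^{-j\alpha/\beta}<\infty .
\end{align*}

Put $V_J=(O_J\wedge1)^\beta\1_{\{|L(J)|\le\rho_j\}}$ for $|J|=l_j$. Then $\Theta_k\le\sum_jl_j\sum_{|J|=l_j}V_J$, and the terms of each inner sum are i.i.d. Choose $s$ with $\alpha\beta/(\alpha+\beta)<s<\min\{\alpha,\beta\}$. Then $(l_j^{1/\alpha}/\rho_j)^s=2^{-j(1+\delta)}$ for some $\delta>0$. By Lemma \ref{lem:noise} (iii),
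\begin{align*}
\e[V_J^q]\le\e\big[(O_J\wedge2\rho_j)^{q\beta}\big]+Cl_j^2\rho_j^d\int_{1\wedge2\rho_j}^1x^{q\beta-1-d-2\alpha}\dd x .
\end{align*}
The first term is at most $(2\rho_j)^{q\beta-s}\e[O_J^s]\le C\rho_j^{q\beta}2^{-j(1+\delta)}$. If $q\beta<2\alpha+d$, the second term is at most $C\rho_j^{q\beta}(l_j^{1/\alpha}/\rho_j)^{2\alpha}$ and so obeys the same bound. If $q\beta>2\alpha+d$, it is at most $Cl_j^2\rho_j^d$.

We insert these bounds, for the exponents $1$ and $q$, into \eqref{ros}. Since $l_j\rho_j^\beta=h^{1+\beta/\alpha}$, we obtain
\begin{align*}
l_j\Big\|\sum_{|J|=l_j}V_J\Big\|_q\le Ch^{1+\beta/\alpha}2^{-j\delta/q}+C\1_{\{q\beta>2\alpha+d\}}\Big(h^{q+2+d/\alpha}\,2^{-j(q+1-d/\beta)}\Big)^{1/q}.
\end{align*}
When the last term is present we have $q>d/\beta$. Summing over $j$ proves the lemma.
\end{proof}

In both upper bounds, step $k$ uses a random seed of its own. These seeds are i.i.d.\ and independent of $L$. Let $(\F_t)$ be the usual augmentation of the filtration generated by $L$ up to time $t$ and by the seeds of the steps $k$ with $t_{k+1}\le t$. Then $L$ is an $(\F_t)$-L\'evy process. We write $\e_k=\e[\,\cdot\mid\F_{t_k}]$.

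\begin{Lem}\label{lem:pert}
Let $0<\mu\le\beta/\alpha$ and $\varepsilon=h^{1/2+\mu}$. Put $\Psi(t,x)=x+U(t,x)$, with $U$ from Lemma \ref{lem:kolmo}. Let $Y$ be an adapted process of the form
\begin{align}\label{Y}
Y_t=x_0+\int_0^t\big(b(s,Y_s)+w_s\big)\dd s+L_t+\sum_{t_{k+1}\le t}\xi_k,
\end{align}
where $w$ is bounded and progressively measurable, and $\xi_k$ is bounded and $\F_{t_{k+1}}$-measurable. Define
\begin{align*}
A_t=\int_0^t\nabla\Psi(s,Y_s)w_s\dd s+\sum_{t_{k+1}\le t}\big(\Psi(t_{k+1},Y_{t_{k+1}})-\Psi(t_{k+1},Y_{t_{k+1}}-\xi_k)\big).
\end{align*}
Suppose that there are i.i.d.\ variables $\zeta_k\ge0$, with $\|\zeta_k\|_q\le C(h^{1+\mu}+\|\Theta_k\|_q)$ for all $q\ge1$, such that
\begin{align}\label{cond}
\sup_{t\in I_k}|A_t-A_{t_k}|\le C\zeta_k,\qquad \big|\e_k[A_{t_{k+1}}-A_{t_k}]\big|\le Ch\varepsilon .
\end{align}
Then, for every $p\ge1$,
\begin{align*}
\Big\|\sup_{t\le1}|X_t-Y_t|\Big\|_p+\Big\|\max_k\zeta_k\Big\|_p\le Ch^{\gamma},\qquad \gamma=\min\Big\{\frac12+\mu,\ 1+\frac{\alpha+d}{\alpha p}\Big\}.
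\end{align*}
\end{Lem}

\begin{proof}
Let $p_0=(2\alpha+d)/\beta>2$. Since $1+(\alpha+d)/(\alpha p_0)=1+\beta/\alpha-1/p_0>1/2+\beta/\alpha$, the exponent $\gamma$ does not depend on $p$ as long as $p$ is at most slightly larger than $p_0$. We may therefore assume $p>p_0$.

Apply It\^o's formula to $\Psi(t,X_t)$ and, on each interval $[t_k,t_{k+1})$, to $\Psi(t,Y_t)$. By \eqref{U2},
\begin{align*}
\Psi(t,X_t)-\Psi(t,Y_t)&=\lambda\int_0^t\big(U(s,X_s)-U(s,Y_s)\big)\dd s\\
&\quad+\int_0^t\!\!\int H(s,z)\widetilde N(\dd s,\dd z)-A_t+r_t,
\end{align*}
where $|r_t|\le C\varepsilon$ and
\begin{align*}
H(s,z)=U(s,X_{s-}+z)-U(s,X_{s-})-U(s,Y_{s-}+z)+U(s,Y_{s-}).
\end{align*}
By \eqref{U1}, the left side is at least $|X_t-Y_t|/2$ in norm, and $|H(s,z)|\le|X_{s-}-Y_{s-}|\,(|z|^\theta\wedge1)$. The function $|z|^\theta\wedge1$ belongs to $L^2(\nu)\cap L^p(\nu)$, because $2\theta>\alpha$. Moreover $X-Y$ is bounded. Kunita's inequality \cite[Theorem 4.4.23]{App} and Gronwall's lemma give
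\begin{align}\label{stab}
\Big\|\sup_{t\le1}|X_t-Y_t|\Big\|_p\le C\varepsilon+C\Big\|\sup_{t\le1}|A_t|\Big\|_p .
\end{align}

Let $\Sigma=(\sum_k\zeta_k^2)^{1/2}$, so that $\max_k\zeta_k\le\Sigma$. Split each increment $A_{t_{k+1}}-A_{t_k}$ into its conditional mean and a martingale difference. By \eqref{cond} and Burkholder's inequality, $\|\sup_t|A_t|\|_p\le C\varepsilon+C\|\Sigma\|_p$. Finally, \eqref{ros} with $q=p/2$ and Lemma \ref{lem:theta} yield
\begin{align*}
\|\Sigma\|_p\le C\big(n^{1/2}\|\zeta_0\|_2+n^{1/p}\|\zeta_0\|_p\big)\le C\big(h^{1/2+\mu}+h^{1+(\alpha+d)/(\alpha p)}\big).
\end{align*}
This completes the proof.
\end{proof}

Estimate \eqref{stab} holds for any $\varepsilon\in(0,1]$ and does not use \eqref{cond}. It shows that the solutions with mollified drift converge to $X$, uniformly in the starting point. In particular, $X$ can be written as a Borel function of the starting point and the noise.

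\subsection{Proof of Theorem \ref{main_1}}

The bound on the cost follows from Lemma \ref{lem:theta}. Let $\mu=\min\{\eta,\beta,\beta/\alpha\}$, $\varepsilon=h^{1/2+\mu}$ and $\zeta_k=h^{1+\mu}+\Theta_k$. We fix $k$ and write $Z=Z^k$. Define
\begin{align*}
Y_t&=X^{(n)}_{t_k}+\int_{t_k}^tb(s,Z_s)\dd s+L_t-L_{t_k},&&t\in[t_k,t_{k+1}),\\
R^k_t&=\sum_{J\in\cP_k}\int_{J\cap[t_k,t]}\big(b(\tau_J,Z_{\tau_J})-b(s,Z_s)\big)\dd s,&&t\in I_k,
\end{align*}
and $Y_1=X^{(n)}_1$. Then $X^{(n)}=Y+R^k$ on $[t_k,t_{k+1})$. The process $Y$ is adapted and has the form \eqref{Y}, with
\begin{align*}
w_t=b(t,Z_t)-b(t,Y_t),\qquad \xi_k=R^k_{t_{k+1}}.
\end{align*}
On $J\in\cP_k$, the oscillation of $s\mapsto b(s,Z_s)$ is at most $C(h^\eta+h^\beta+(O_J\wedge1)^\beta)$. Hence
\begin{align}\label{R}
\sup_{t\in I_k}|R^k_t|\le C\zeta_k .
\end{align}
By Lemma \ref{lem:pert} and \eqref{R}, the theorem follows once \eqref{cond} is verified.

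Put $v=b(t_k,X^{(n)}_{t_k})$, $g_s=b(s,Z_s)-v$ and $D_t=Y_t-Z_t=\int_{t_k}^tg_s\dd s$. Then
\begin{align}\label{w}
|D_t|\le2Kh,\qquad |w_t|\le K|D_t|^\beta\le Ch^\beta .
\end{align}
Together with \eqref{R} and \eqref{U1}, this gives the first condition in \eqref{cond}. The second condition is proved in two steps.

\emph{Step 1: the kick.} Given $\F_{t_k}$ and the whole path of $L$, each $\tau_J$ is uniform on $J$. So $\xi_k$ has conditional mean zero, while $y=Y_{t_{k+1}}-\xi_k$ is fixed. By Taylor's formula, \eqref{U1}, \eqref{R} and Lemma \ref{lem:theta},
\begin{align*}
\big|\e_k[\Psi(t_{k+1},y+\xi_k)-\Psi(t_{k+1},y)]\big|\le\frac C\varepsilon\,\e_k|\xi_k|^2\le\frac C\varepsilon\,h^{2+2\mu}=Ch\varepsilon .
\end{align*}

\emph{Step 2: the predictor.} It remains to show that
\begin{align}\label{goal}
\big|\e_k[\nabla\Psi(t,Y_t)w_t]\big|\le C\varepsilon,\qquad t\in(t_k,t_{k+1}).
\end{align}
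Let $O=O_{I_k}\wedge1$. Lemma \ref{lem:noise} (i) with $q=\beta\min\{1,\alpha\}<\alpha$ gives $\e[O^\beta]\le Ch^{\min\{\beta/\alpha,\beta\}}$. Therefore
\begin{align}\label{g}
\e_k|g_s|\le C\big(h^\eta+h^\beta+\e[O^\beta]\big)\le Ch^\mu .
\end{align}
For $s\in[t_k,t]$ let $G(s,x)=(P_{t-s}b(t,\cdot))(x+(t-s)v)$. Then $\partial_sG+\cL G+v\cdot\nabla G=0$ for $s<t$, and $G(t_k,Y_{t_k})=\e_k[b(t,Z_t)]$. Since $\dd Y_s=(v+g_s)\dd s+\dd L_s$, It\^o's formula gives
\begin{align*}
\e_k[w_t]=-\e_k\int_{t_k}^tg_s\cdot\nabla G(s,Y_s)\dd s .
\end{align*}
By Lemma \ref{lem:noise} (ii), \eqref{g} and the inequality $(1-\beta)/\alpha<1/2$,
\begin{align}\label{meanw}
|\e_k[w_t]|\le Ch^{1-(1-\beta)/\alpha}h^\mu\le C\varepsilon .
\end{align}

The point $y_t=Y_{t_k}+(t-t_k)v$ is $\F_{t_k}$-measurable, and $Y_t-y_t=L_t-L_{t_k}+D_t$. By \eqref{U1} and \eqref{w},
\begin{align*}
\big|\big(\nabla\Psi(t,Y_t)-\nabla\Psi(t,y_t)\big)w_t\big|\le K\big(O^\theta+|D_t|^\theta\big)|D_t|^\beta\le C\big(h^\beta O^{\alpha/2}+|D_t|\big).
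\end{align*}
Here we used $\theta>\alpha/2$ and $\theta+\beta>1$. By Lemma \ref{lem:noise} (i) and \eqref{g}, the conditional mean of the right side is at most $C(h^{\beta+1/2}+h^{1+\mu})\le C\varepsilon$. Combining this with \eqref{meanw} proves \eqref{goal}.
\qed

\subsection{Proof of Theorem \ref{main_2}}

\subsubsection{The upper bound}

We construct a noise algorithm of cost at most $Cn$ and error at most $Cn^{-\gamma_p^*}$. Part (i) follows by changing $n$ by a constant factor. For bounded $n$, the output $x_0+L_1$ is sufficient.

Let $L^k=(L_{t_k+s}-L_{t_k})_{s\le h}$. The algorithm finds $\cP_k$ and the values of $L^k$ at the points of this partition. Using the seed of step $k$, it draws a path $\widetilde L^k$ from the conditional law of $L^k$ given these data. The pair $(L^k,\widetilde L^k)$ is exchangeable and independent of $\F_{t_k}$. The two paths produce the same partition and agree at its points. Let $\widetilde\Theta_k$ be the analogue of $\Theta_k$ for $\widetilde L^k$.

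Let $\widetilde X$ start at $x_0$ and solve the SDE driven by $\widetilde L^k$ on each $I_k$. The output is $\Phi=\widetilde X_1$. It depends only on $b$, the observed data and the seeds.

On $[t_k,t_{k+1})$ let $Y$ solve the SDE driven by $L$, started from $\widetilde X_{t_k}$, and put $Y_1=\widetilde X_1$. Then $Y$ has the form \eqref{Y} with $w=0$ and $\xi_k=D_{t_{k+1}}$, where now
\begin{align*}
D_t=\int_{t_k}^t\big(b(s,\widetilde X_s)-b(s,Y_s)\big)\dd s .
\end{align*}
For $s\in J\in\cP_k$, the difference $\widetilde X_s-Y_s-D_s$ is the difference of the two noises. It is bounded by the sum of their oscillations on $J$. Hence $D^*=\sup_{I_k}|D|$ satisfies $D^*\le C(\Theta_k+\widetilde\Theta_k)+Kh(D^*)^\beta$. It follows that
\begin{align*}
|\xi_k|\le C(\Theta_k+\widetilde\Theta_k)+(2Kh)^{1/(1-\beta)}\le C\zeta_k,\qquad \zeta_k:=\Theta_k+\widetilde\Theta_k+h^{1+\beta/\alpha},
\end{align*}
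because $\alpha>1-\beta$ implies $1/(1-\beta)>1+\beta/\alpha$. This is the first condition in \eqref{cond}.

The increment $A_{t_{k+1}}-A_{t_k}$ is bounded, and it changes sign when $L^k$ and $\widetilde L^k$ are exchanged. Its conditional mean is therefore zero. Lemma \ref{lem:pert} with $\mu=\beta/\alpha$ gives $\|X_1-\widetilde X_1\|_p\le Cn^{-\gamma_p^*}$.

\subsubsection{The lower bounds}

All our lower bounds rest on the following lemma.

\begin{Lem}\label{lem:flip}
Let $\sigma_1,\dots,\sigma_N$ be commuting measure-preserving involutions of a probability space, and let $\sigma_S$ be the composition of the $\sigma_i$ with $i\in S$. Let $F,\Phi,\Delta_1,\dots,\Delta_N$ be real random variables, and let $\cU$ be a random subset of $\{1,\dots,N\}$. Assume that
\begin{itemize}
\item $F\circ\sigma_S=F+\sum_{i\in S}\Delta_i$ for every $S$;
\item $\Phi(\sigma_S\omega)=\Phi(\omega)$ and $\cU(\sigma_S\omega)=\cU(\omega)$ whenever $S\subset\cU(\omega)$.
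\end{itemize}
Then, for $p\ge1$,
\begin{align}\label{flip1}
\|F-\Phi\|_p\ge\frac14\Big\|\Big(\sum_{i\in\cU}\Delta_i^2\Big)^{1/2}\Big\|_p .
\end{align}
If moreover $\e[N-\#\cU]\le n$ and $\sum_i\p(|\Delta_i|\ge a)\ge2n$ for some $a>0$, then
\begin{align}\label{flip2}
\|F-\Phi\|_1\ge\frac{an}{4\sqrt N}.
\end{align}
\end{Lem}

\begin{proof}
Fix a set $W$. For $S\subset W$, the event $\{\cU=W\}$ is invariant under $\sigma_S$. Hence
\begin{align*}
\e\big[\1_{\{\cU=W\}}|F-\Phi|^p\big]=\e\Big[\1_{\{\cU=W\}}\,2^{-\#W}\sum_{S\subset W}\Big|F-\Phi+\sum_{i\in S}\Delta_i\Big|^p\Big].
\end{align*}
For a uniformly chosen $S$, the sum $\sum_{i\in S}\Delta_i$ is a constant plus $\frac12\sum_{i\in W}\pm\Delta_i$, with independent fair signs. Adding a constant to a symmetric variable does not decrease its $L^1$-norm. By Khintchine's and Jensen's inequalities, the average over $S$ is at least $(\frac1{12}\sum_{i\in W}\Delta_i^2)^{p/2}$. Summing over $W$ gives \eqref{flip1}.

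Under the extra assumptions, $Q=\#\{i\in\cU:|\Delta_i|\ge a\}$ has mean at least $n$. Since $\sqrt Q\ge Q/\sqrt N$, \eqref{flip2} follows.
\end{proof}

After translating the drift, we may assume $x_0=0$. Let
\begin{align*}
b_*(x)=f(x^1)e_2,\qquad f(x)=c_f\sum_{j\ge j_0}2^{-j\beta}\cos(2^jx).
\end{align*}
The function $f$ is bounded and $\beta$-H\"older, and we choose $c_f>0$ so that $b_*\in\cB$. We choose $M=2^{j_0}\ge32$ so large that $\sum_{l\in\mathbb Z\setminus\{0\}}e^{-\psi(lMe_1)/2}\le1/2$. The period $2\pi/M$ of $f$ is then less than $1/4$. By Fourier expansion,
\begin{align}\label{unif}
\text{the law of $L^1_a$ modulo $2\pi/M$ dominates half the uniform law, for $a\ge1/2$.}
\end{align}
From here on, superscripts on $L$ denote coordinates. The second coordinate of $X_1$ is
\begin{align*}
F=L^2_1+\int_0^1f(L^1_t)\dd t .
\end{align*}

Consider a noise algorithm for $b_*$ of cost at most $n$, on the product of the path space and the seed space. Let $N$ be a large even integer, to be chosen. For the rest of this subsection we put $h=1/N$ and divide $[0,1]$ into $N$ intervals of length $h$.

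For one such interval $I=[a,a+h]$, write $\ell_s=L_{a+s}-L_a$ for $s\le h$. Exchanging the increments on the two halves of $I$ gives the path
\begin{align*}
\widetilde\ell_s=\begin{cases}\ell_{h/2+s}-\ell_{h/2},&0\le s\le h/2,\\ \ell_h-\ell_{h/2}+\ell_{s-h/2},&h/2\le s\le h.\end{cases}
\end{align*}
Let $\sigma_I$ replace $\ell$ by $\widetilde\ell$. These maps are commuting measure-preserving involutions, and $\sigma_I$ does not change $L$ outside the interior of $I$. They change $F$ additively, by
\begin{align*}
\Delta_I=g(L^1_a),\qquad g(x)=\int_0^h\big(f(x+\widetilde\ell^1_s)-f(x+\ell^1_s)\big)\dd s .
\end{align*}
Let $\cU$ be the set of intervals in whose interior the algorithm asks no question. Then $\e[N-\#\cU]\le n$. By induction over the questions, the algorithm has the same run on $\omega$ and on $\sigma_S\omega$ whenever $S\subset\cU(\omega)$. So Lemma \ref{lem:flip} applies to $F$ and the second coordinate of the output.

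\medskip
\emph{Step 1: one jump.} Let $\delta=1/12$, and let $m\ge M$ be a power of $2$. Let $E_I$ be the event that
\begin{itemize}
\item $\ell$ has exactly one jump $z$ of size greater than $\delta/m$; it occurs at a time $s_0<h/2$, and $|mz-\pi e_1|\le\delta$;
\item the process formed by the other jumps stays within $\delta/m$ of the origin.
\end{itemize}
We claim that there are constants $\kappa,c_1>0$ such that, if $m^\alpha h\le\kappa$ and $I\subset[1/2,1]$, then
\begin{align}\label{onejump}
\p\big(E_I,\ |\Delta_I|\ge c_1hm^{-\beta}\big)\ge c_1hm^\alpha .
\end{align}

The admissible values of $z$ lie in the unit ball and have $\nu$-measure at least $cm^\alpha$, while $\nu(|z|>\delta/m)\le Cm^\alpha$. By Doob's inequality, the second requirement fails with probability at most $Chm^\alpha$. Large and small jumps are independent, so $\p(E_I)\ge chm^\alpha$ if $\kappa$ is small.

On $E_I$ we have
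\begin{align*}
\big|m\ell^1_s-\pi\1_{\{s\ge s_0\}}\big|\le2\delta,\qquad \big|m\widetilde\ell^1_s-\pi\1_{\{s\ge s_0+h/2\}}\big|\le4\delta .
\end{align*}
Hence $\sup|g|\le Chm^{-\beta}$. The Fourier coefficient of $g$ at frequency $m$ has modulus
\begin{align*}
\frac{c_f}2m^{-\beta}\Big|\int_0^h\big(e^{im\widetilde\ell^1_s}-e^{im\ell^1_s}\big)\dd s\Big|\ge\frac{c_f}2m^{-\beta}(h-6\delta h)=\frac{c_f}4hm^{-\beta}.
\end{align*}
The mean of $|g|$ over a period is at least as large. Therefore $|g|\ge c_fhm^{-\beta}/8$ on a fixed positive fraction of the period. Since $L^1_a$ is independent of $\ell$, \eqref{onejump} follows from \eqref{unif}.

\medskip
\emph{Step 2: the exponent $1/2+\beta/\alpha$.} Let $m$ be the largest power of $2$ with $m^\alpha h\le\kappa$. For large $N$ we have $m\ge M$, and \eqref{onejump} gives
\begin{align*}
\sum_I\p\big(|\Delta_I|\ge ch^{1+\beta/\alpha}\big)\ge cN .
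\end{align*}
We take $N=C_1n$ with a large even constant $C_1$. Then \eqref{flip2} yields
\begin{align}\label{low1}
\|X_1-\Phi\|_1\ge cn^{-1/2-\beta/\alpha}.
\end{align}

\medskip
\emph{Step 3: non-adaptive algorithms.} In this case $\cU$ is independent of $L$. Take $m=M$ and $N=C_1n$, with $C_1\ge4$ so large that $M^\alpha h\le\kappa$. Let $Q$ be the number of intervals $I\in\cU$ in $[1/2,1]$ for which the event in \eqref{onejump} occurs. Then $\e[Q]\ge ch(N/2-n)\ge c$.

On the other hand, $Q$ is at most the number of jumps of $L$ larger than $\delta/M$, so $\e[Q^2]\le C$. Hence $\p(Q\ge1)\ge\e[Q]^2/\e[Q^2]\ge c$. Now \eqref{flip1} gives $\|X_1-\Phi\|_1\ge ch$, which proves (iii).

\medskip
\emph{Step 4: two jumps that cancel.} We return to general noise algorithms. Let $\delta\in(0,1/20]$ now be a small constant, fixed below. For $x\in\real$ choose, measurably, $z_x\in[1/4,1/2]$ such that
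\begin{align*}
|f(x+z_x)-f(x)|\ge\tfrac12(\max f-\min f)>0 .
\end{align*}
This is possible because the period of $f$ is less than $1/4$. Let $E^x$ be the event that
\begin{itemize}
\item $\ell$ has exactly two jumps of size greater than $\delta$: a jump $z$ in $[0,\delta h]$ with $|z-z_xe_1|\le\delta$, and a jump $z'$ in $[(1-\delta)h,h]$;
\item the process $r$ formed by the other jumps stays within $\delta$ of the origin, and $|\ell_h|\le\delta$.
\end{itemize}
On $E^x$ we have $|\ell_s-z_xe_1|\le2\delta$ and $|\widetilde\ell_s|\le3\delta$, except for a set of times of measure at most $4\delta h$. Hence $|g(x)-h(f(x)-f(x+z_x))|\le Ch\delta^\beta$. We fix $\delta$ so small that
\begin{align}\label{gbig}
|g(x)|\ge ch\quad\text{on }E^x .
\end{align}

Let $B$ be a Borel subset of $\{|y|\le\delta\}$. Given admissible $z$ and $r$, the condition $\ell_h\in B$ means $z'\in B-z-r_h$. This set lies in $\{\delta<|z'|\le1\}$, so its $\nu$-measure is at least $c|B|$, where $|B|$ is Lebesgue measure. For small $h$ it follows that
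\begin{align*}
\p(E^x,\ \ell_h\in B)\ge ch^2|B|\ge ch^{2+d/\alpha}\,\p(\ell_h\in B),
\end{align*}
where the last inequality uses Lemma \ref{lem:noise} (ii). Thus, uniformly in $x$,
\begin{align}\label{bridge}
\p(E^x\mid\ell_h)\ge ch^{2+d/\alpha}\quad\text{on }\{|\ell_h|\le\delta\}.
\end{align}

Let $\mathcal H_I$ be generated by the seed and the values of $L$ outside the interior of $I$. The event $\{I\in\cU\}$ belongs to $\mathcal H_I$, because the run is determined by this information up to the first question inside $I$. Also $L_a^1$ is $\mathcal H_I$-measurable, and the conditional law of $\ell$ given $\mathcal H_I$ is its conditional law given $\ell_h$. By \eqref{gbig} and \eqref{bridge},
\begin{align*}
\e\big[\1_{\{I\in\cU\}}|\Delta_I|^p\big]\ge ch^{p+2+d/\alpha}\,\p\big(I\in\cU,\ |L(I)|\le\delta\big).
\end{align*}
By Lemma \ref{lem:noise} (i), the probabilities on the right add up to at least $N-n-C$. This is at least $N/2$ if $N=C_1n$ with $C_1$ large. For $p\ge2$ we have $(\sum\Delta_I^2)^{p/2}\ge\sum|\Delta_I|^p$, so \eqref{flip1} gives
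\begin{align}\label{low2}
\|X_1-\Phi\|_p\ge cn^{-1-(\alpha+d)/(\alpha p)} .
\end{align}
For $p\le2$ we have $\gamma_p^*=1/2+\beta/\alpha$. Therefore \eqref{low1} and \eqref{low2} prove (ii) for all $p\ge1$.
\qed

\subsection{Proof of Theorem \ref{main_3}}

When an algorithm is run on $b_*$, it is a noise algorithm for $b_*$ of cost at most $n$. By Theorem \ref{main_2} (ii), its worst error is at least $cn^{-\gamma_p^*}$. It remains to prove the lower bound $cn^{-1/2-\eta}$ and, when $\alpha<1$, the lower bound $cn^{-1/2-\beta}$. For $\alpha\ge1$ the latter follows from \eqref{low1}. Both bounds will hold even if the whole path of $L$ is known. Again we take $x_0=0$.

Let $\varphi(x)=\max\{0,\min\{x,1-x\}\}$ and $r=1/(2N)$. For $i=1,\dots,N$ put $\varphi_i(x)=\varphi(x/r-i+1)$. This function is supported in the cell $[(i-1)r,ir]\subset[0,1/2]$, is bounded by $1/2$, and has integral $r/4$. Let $a_1,\dots,a_N$ be independent fair signs, independent of $L$ and of the seed, and let $\sigma_i$ flip the sign $a_i$. For $q\in(0,1]$, the function $f_q=r^q\sum_ia_i\varphi_i$ satisfies $|f_q|\le1/2$ and $[f_q]_q\le1$. It suffices to bound from below the $L^1$-error averaged over the signs.

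\emph{Step 1: regularity in time.} This is Bakhvalov's classical argument. Take $b(t,x)=f_\eta(t)e_2$, which belongs to $\cB$. Let $F$ be the second coordinate of $X_1$. Let $\cU$ be the set of cells whose interior contains the time of no question about $b$. Lemma \ref{lem:flip} applies with $|\Delta_i|=r^{1+\eta}/2$. For $N=2n$, \eqref{flip2} gives the bound $cn^{-1/2-\eta}$.

\emph{Step 2: regularity in space, for $\alpha<1$.} Take $b(x)=e_1+f_\beta(x^1)e_2$, which belongs to $\cB$. Then $X^1_t=t+L^1_t$ does not depend on the signs, and the second coordinate of $X_1$ is
\begin{align*}
F=L^2_1+r^\beta\sum_{i=1}^Na_iT_i,\qquad T_i=\int_0^1\varphi_i(X^1_t)\dd t .
\end{align*}
Let $\cU$ be the set of cells whose interior contains the first space coordinate of no question about $b$. Lemma \ref{lem:flip} applies with $|\Delta_i|=2r^\beta T_i$.

Since $\alpha<1$ and $\nu$ is symmetric, $L$ is the absolutely convergent sum of its jumps. Let $V$ be the sum of their sizes on $[0,1]$. The jumps smaller than $\delta$ contribute at most $C\delta^{1-\alpha}$ to $V$ in mean. With positive probability, independently of these, there are no other jumps. Hence $\p(V\le1/32)\ge c$.

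On $\{V\le1/32\}$ we have $X^1_1\ge1/2$. The change of variables formula for a primitive of $\varphi_i$ then gives
\begin{align*}
\frac r4=T_i+\sum_{s\le1}\int_{X^1_{s-}}^{X^1_s}\varphi_i(x)\dd x .
\end{align*}
Since $\sum_i\varphi_i\le1/2$, it follows that $\sum_i|T_i-r/4|\le V/2\le1/64$. So $T_i<r/8$ for at most $1/(8r)=N/4$ indices. Therefore
\begin{align*}
\sum_{i=1}^N\p\big(|\Delta_i|\ge r^{1+\beta}/4\big)\ge cN .
\end{align*}
Taking $N=C_1n$ with $C_1$ large, \eqref{flip2} gives the bound $cn^{-1/2-\beta}$.

Only Step 1 uses a time-dependent drift, and it is not needed when $\eta\ge\min\{\beta,\beta/\alpha\}$. This completes the proof.
\qed

\end{document}
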